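\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Imry-Ma phenomenon for the hard-core model]{A short proof of the Imry-Ma phenomenon\\ for the hard-core model on $\mathbb{Z}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayuso Ventura, Chiarini, Helmuth and Powell proved that the hard-core model on $\ZZ^2$ with non-constant i.i.d.\ activities almost surely has a unique Gibbs measure, provided the activities have $2+\varepsilon$ moments. We give a short and self-contained proof, which tilts the law of the disorder in a box and differentiates the mean free energy in the tilt. It uses no martingales, Gaussian estimates or ergodic theorems, and needs only a logarithmic moment. With minor changes it also covers bond percolated $\ZZ^2$.
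\end{abstract}

\maketitle

\section{Introduction}

A configuration of the \emph{hard-core model} on a graph is an \emph{independent set} $I$: a set of occupied vertices, no two of which are adjacent. At activity $\lambda\ge0$ its weight is $\lambda^{|I|}$. Dobrushin~\cite{Dob} showed that on $\ZZ^2$ the model crystallises when $\lambda$ is large, with one Gibbs measure favouring the even sublattice and another favouring the odd one. Ayuso Ventura, Chiarini, Helmuth and Powell showed that any positive density of random defects destroys this order.

\begin{theorem}[\cite{ACHP}]\label{thm:site}
Let $\lambda\ge0$ and $p\in[0,1)$, and retain each vertex of $\ZZ^2$ independently with probability $p$. Almost surely, the hard-core model with activity $\lambda$ on the resulting graph has exactly one Gibbs measure.
\end{theorem}

Deleting a vertex amounts to giving it activity zero. So, apart from the trivial case $p=0$, this is an instance of the following theorem, in which $I$ has weight $\prod_{v\in I}\lambda_v$.

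\begin{theorem}\label{thm:main}
Let $\lambda\ge0$, and let $(X_v)_{v\in\ZZ^2}$ be i.i.d., non-negative and non-constant, with $\EE\log(1+X_v)<\infty$. Almost surely, the hard-core model on $\ZZ^2$ with activities $\lambda_v=\lambda X_v$ has exactly one Gibbs measure.
\end{theorem}

The main result of~\cite{ACHP} is Theorem~\ref{thm:main} under the stronger hypothesis that $\EE X_v^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. The purpose of this paper is to give a simpler proof.

The mechanism is that of Imry and Ma~\cite{IM}. In a box of side length $2j$, boundary conditions affect the free energy by at most a fixed multiple of $j$. A fluctuation of the disorder can favour one sublattice by an arbitrarily large multiple of $j$, and so overrule the boundary. Aizenman and Wehr~\cite{AW} made this rigorous for spin systems, and~\cite{ACHP} follows their method. It constructs a conditional free energy in infinite volume, bounds it from above using a reflection, and bounds its Laplace transform from below using a martingale decomposition, a Lindeberg estimate and a multiparameter ergodic theorem.

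We avoid estimating fluctuations by imposing one. Tilt the law of each even activity in the box upwards by $t/j$, where $t$ is a large constant. The tilted law has a density that is bounded in $L^2$, so the tilt barely changes the mean influence $m$ of distant boundary conditions on a site. But it acts at $2j^2$ sites, and so it raises the mean free energy difference between even and odd boundary conditions by at least a constant times $tmj$. This is compatible with the boundary estimate for every $t$ only if $m=0$.

The closest earlier arguments concern the random-field Ising model with \emph{Gaussian} disorder, where one can add a constant to the field. Aizenman and Peled~\cite[Section~3.3]{AP} obtain a short proof of uniqueness by integrating the disagreement between extremal boundary conditions along such a shift, and our proof has the same outline. Shifts are also central to~\cite{Cha18,DX,DHP}. In particular, Lemma~\ref{lem:stable} below is a soft counterpart of the step in which Chatterjee~\cite{Cha18} controls the effect of a shift by Cauchy-Schwarz and a separation of scales. Perturbing each of $n$ independent variables by order $n^{-1/2}$ is a standard device, see~\cite{Cha19}, and our differentiation is a form of Russo's formula~\cite{Russo}. What we add is that a linear tilt, combined with the single-site identity~\eqref{eq:site}, does the work of the Gaussian shift for an arbitrary law, including laws with atoms and activities equal to zero.

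\subsection{Extensions and further questions}

The case of bond percolation was left open in~\cite{ACHP}. Our proof needs disorder on only one sublattice, and this allows it to treat that case too.

\begin{theorem}\label{thm:bond}
Let $\lambda\ge0$ and $p\in[0,1)$, and retain each edge of $\ZZ^2$ independently with probability $p$. Almost surely, the hard-core model with activity $\lambda$ on the resulting graph has exactly one Gibbs measure.
\end{theorem}

The required changes are given in Section~\ref{sec:bond}, on which nothing else depends. We do not address rates of decay. Correlations decay exponentially in the two-dimensional Ising model with a Gaussian random field~\cite{DX,AHP}, and it would be interesting to know whether the same holds here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

Write $e$ and $o$ for the sets of \textbf{even} and \textbf{odd} vertices of $\ZZ^2$, and $N_v$ for the set of neighbours of $v$. For $j\ge1$ let $\Lambda_j=\{-j+1,\dots,j\}^2$. This box has $2j^2$ even vertices.

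Fix activities $\lambda_v\in[0,\infty)$. Given a finite $\Lambda\subset\ZZ^2$ and an independent set $\tau\subset\ZZ^2$, the \textbf{hard-core measure} with boundary condition $\tau$ is
\[
\mu^\tau_\Lambda(I)=\frac1{Z^\tau_\Lambda}\prod_{v\in I\cap\Lambda}\lambda_v
\]
on independent sets $I\subset\ZZ^2$ with $I\setminus\Lambda=\tau\setminus\Lambda$. Here $Z^\tau_\Lambda\ge1$ is the normalising constant. A \textbf{Gibbs measure} is a probability measure $\mu$ on independent sets that satisfies
\begin{equation}\label{eq:DLR}
\mu=\int\mu^\eta_\Lambda\,\mu(d\eta)
\end{equation}
for every finite $\Lambda$. The measure $\mu=\mu^\tau_{\Lambda'}$ satisfies~\eqref{eq:DLR} for $\Lambda\subset\Lambda'$, so Gibbs measures exist by compactness.

For $v\in\Lambda$, let $\mu^\tau_{\Lambda,v}$ and $Z^\tau_{\Lambda,v}$ be defined as above but with $\lambda_v$ replaced by $0$, and set
\[
q^\tau_{\Lambda,v}=\mu^\tau_{\Lambda,v}(I\cap N_v=\emptyset).
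\]
None of these depends on $\lambda_v$. A particle can be added at $v$ exactly when $N_v$ is vacant, and hence
\begin{equation}\label{eq:site}
Z^\tau_\Lambda=Z^\tau_{\Lambda,v}\,(1+\lambda_vq^\tau_{\Lambda,v}),
\qquad
\mu^\tau_\Lambda(v\in I)=\frac{\lambda_vq^\tau_{\Lambda,v}}{1+\lambda_vq^\tau_{\Lambda,v}}.
\end{equation}

\subsection{Monotonicity and uniqueness of Gibbs measures}

The facts in this subsection are standard, see~\cite{BS,GHM}. We include proofs because our activities vary and may vanish. Write $I\preceq J$ if $I\cap e\subset J\cap e$ and $I\cap o\supset J\cap o$.

\begin{lemma}\label{lem:coupling}
The measures $\mu^o_\Lambda,\mu^\tau_\Lambda,\mu^e_\Lambda$ have a coupling with $I^o\preceq I^\tau\preceq I^e$.
\end{lemma}

\begin{proof}
Run three heat-bath chains from $o\setminus\Lambda\preceq\tau\setminus\Lambda\preceq e\setminus\Lambda$, using the same randomness. At each step choose $v\in\Lambda$ uniformly and toss a coin with success probability $\lambda_v/(1+\lambda_v)$. Make $v$ occupied if the coin succeeds and $N_v$ is vacant, and make it vacant otherwise. The event that $N_v$ is vacant is increasing for even $v$ and decreasing for odd $v$, so each step preserves the order. Each chain leaves its hard-core measure invariant, and converges to it because the initial state can be reached from every state and has positive holding probability. Take a subsequential limit of the joint law.
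\end{proof}

Apply the lemma with $\lambda_v=0$. It shows that every $q^\tau_{\Lambda,v}$ lies between $q^o_{\Lambda,v}$ and $q^e_{\Lambda,v}$, and that $q^e_{\Lambda,v}\ge q^o_{\Lambda,v}$ when $v$ is even. Define the \textbf{boundary influence} at $v$ by
\[
\delta^\Lambda_v=|q^e_{\Lambda,v}-q^o_{\Lambda,v}|,\qquad \delta_v=\inf_{\Lambda\ni v}\delta_v^\Lambda .
\]
These lie in $[0,1]$ and do not depend on $\lambda_v$. If $\Lambda\subset\Lambda'$, then by~\eqref{eq:DLR} each $q^\tau_{\Lambda',v}$ is an average of the numbers $q^\eta_{\Lambda,v}$. Therefore $\delta^\Lambda_v$ decreases to $\delta_v$ as $\Lambda\uparrow\ZZ^2$.

\begin{lemma}\label{lem:unique}
If $\delta_v=0$ for all $v$, then there is exactly one Gibbs measure.
\end{lemma}

\begin{proof}
Let $A$ be an event determined by a finite set $W\subset\Lambda$. In the coupling above, $I^\tau$ agrees with $I^e$ wherever $I^o$ does. Together with~\eqref{eq:site}, this gives
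\[
|\mu^\tau_\Lambda(A)-\mu^e_\Lambda(A)|
\le\sum_{v\in W}|\mu^e_\Lambda(v\in I)-\mu^o_\Lambda(v\in I)|
\le\sum_{v\in W}\lambda_v\delta_v^\Lambda
\]
for every $\tau$. By~\eqref{eq:DLR}, every Gibbs measure $\mu$ thus has $\mu(A)=\lim_j\mu^e_{\Lambda_j}(A)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The case $\lambda=0$ is trivial, so let $\lambda>0$ and $\lambda_v=\lambda X_v$. Set
\[
h_v=\frac{\lambda_v}{1+\lambda_v}-\EE\Big[\frac{\lambda_v}{1+\lambda_v}\Big],\qquad
\sigma^2=\EE h_v^2,\qquad K=\EE\log(1+\lambda_v),\qquad m=\EE\delta_v .
\]
Then $\EE h_v=0$ and $|h_v|\le1$, and our hypotheses say that $\sigma^2>0$ and $K<\infty$. A translation either preserves or exchanges $e$ and $o$, so $m$ does not depend on $v$. We must show that $m=0$.

For $j\ge1$ and $s\in[0,1]$, define the \textbf{tilted law} of the disorder by
\[
\EE_{j,s}[\,\cdot\,]=\EE[\rho_{j,s}\,\cdot\,],\qquad
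\rho_{j,s}=\prod_{v\in\Lambda_j\cap e}(1+sh_v).
\]
The factors are independent, lie in $[1-s,2]$ and have mean one, so this is again a product probability measure. We study the free energy difference and its tilted mean,
\[
F_j=\log Z^e_{\Lambda_j}-\log Z^o_{\Lambda_j},\qquad \varphi_j(s)=\EE_{j,s}F_j .
\]
Three lemmas are needed. They say that $\varphi_j$ is at most of boundary size, that its derivative dominates the total boundary influence, and that this influence survives a tilt of order $1/j$.

\begin{lemma}\label{lem:boundary}
The variable $F_j$ is integrable, and $|\varphi_j(s)|\le16Kj$ for all $s\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:derivative}
The function $\varphi_j$ is a polynomial, and $\varphi_j'(s)\ge\sigma^2\sum_{v\in\Lambda_j\cap e}\EE_{j,s}\delta_v$ for all $s\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Fix $t>0$. If $j\ge t$ is large enough, then $\EE_{j,s}\delta_v\ge m/2$ for all $v$ and all $s\in[0,t/j]$.
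\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemmas~\ref{lem:boundary}--\ref{lem:stable}]
Fix $t>0$. For large $j$, the three lemmas give
\[
32Kj\;\ge\;\varphi_j(t/j)-\varphi_j(0)\;\ge\;\frac tj\cdot\sigma^2\cdot2j^2\cdot\frac m2\;=\;t\sigma^2mj .
\]
Since $t$ is arbitrary, $m=0$. Thus almost surely $\delta_v=0$ for every $v$, and Lemma~\ref{lem:unique} applies.
\end{proof}

\section{Proofs of the three lemmas}

\subsection{Bounding the effect of the boundary}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $B$ consist of the $8j-4$ vertices on the sides of $\Lambda_j$, and let $Z$ be the total weight of the independent subsets of $\Lambda_j\setminus B$. Each such subset is compatible with every boundary condition $\tau$. Leaving $B$ vacant gives a lower bound on $Z^\tau_{\Lambda_j}$, and dropping all constraints that involve $B$ gives an upper bound:
\[
Z\le Z^\tau_{\Lambda_j}\le Z\prod_{u\in B}(1+\lambda_u).
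\]
Hence $|F_j|\le\sum_{u\in B}\log(1+\lambda_u)$. The tilt multiplies the law of a single activity by a density of at most $2$, so each summand has tilted mean at most $2K$.
\end{proof}

\subsection{Differentiating in the tilt}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Let $\rho^{(v)}$ be the product $\rho_{j,s}$ with the factor at $v$ omitted. Since $F_j$ is integrable, $\varphi_j$ is a polynomial in $s$, and
\begin{equation}\label{eq:russo}
\varphi_j'(s)=\sum_{v\in\Lambda_j\cap e}\EE\big[\rho^{(v)}h_vF_j\big].
\end{equation}
Fix $v\in\Lambda_j\cap e$ and freeze all activities except $\lambda_v$. This fixes $\rho^{(v)}$, $\delta_v$ and $q^\tau=q^\tau_{\Lambda_j,v}\in[0,1]$. As $v$ is even, $q^e-q^o\ge\delta_v$. So by~\eqref{eq:site},
\[
\frac{\partial F_j}{\partial\lambda_v}
=\frac{q^e-q^o}{(1+\lambda_vq^e)(1+\lambda_vq^o)}
\ge\frac{\delta_v}{(1+\lambda_v)^2}
=\delta_v\frac{\partial h_v}{\partial\lambda_v}.
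\]
Thus $F_j-\delta_vh_v$ and $h_v$ are both non-decreasing functions of the single variable $\lambda_v$, and so have non-negative covariance. Writing $\EE^v$ for the average over $\lambda_v$ alone, this says that
\[
\EE^v[h_vF_j]\ge\delta_v\,\EE^v[h_v^2]=\sigma^2\delta_v .
\]
The term of~\eqref{eq:russo} indexed by $v$ is therefore at least $\sigma^2\EE[\rho^{(v)}\delta_v]$. This equals $\sigma^2\EE_{j,s}\delta_v$, because the omitted factor has mean one and is independent of $\rho^{(v)}\delta_v$.
\end{proof}

\subsection{Stability of the boundary influence}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We may assume that $m>0$. Let $g_v=\delta_v^{v+\Lambda_\ell}\ge\delta_v$. By bounded convergence we can fix $\ell$ so large that
\[
\EE\big[(g_v-\delta_v)^2\big]^{1/2}\le\exp(-t^2)\,m/4 .
\]
By translation invariance, the same $\ell$ works for every $v$. For $0\le s\le t/j\le 1$, independence gives $\EE\rho_{j,s}^2\le(1+s^2)^{2j^2}\le\exp(2t^2)$. So by Cauchy-Schwarz,
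\[
\EE_{j,s}[g_v-\delta_v]\le m/4 .
\]
On the other hand, $g_v$ depends on at most $4\ell^2$ activities. The corresponding factors of $\rho_{j,s}$ are each at least $1-t/j$, and the other factors integrate to one. Hence, for $j$ large,
\[
\EE_{j,s}\,g_v\ge(1-t/j)^{4\ell^2}\,\EE g_v\ge3m/4 .
\]
Subtracting the last two inequalities proves the lemma.
\end{proof}

\section{Bond percolation}\label{sec:bond}

\begin{proof}[Proof of Theorem~\ref{thm:bond}]
Assume $\lambda>0$ and set $\lambda_v=\lambda$ for all $v$. Independent sets and the neighbourhoods $N_v$ now refer to the percolated graph. Section~\ref{sec:prelim} holds unchanged on this graph, and $m=\EE\delta_v$ again does not depend on $v$. Every edge has exactly one even endpoint, so the sets $(N_v)_{v\in e}$ are independent and determine the graph. We tilt these instead of the activities, defining $\rho_{j,s}$, $F_j$ and $\varphi_j$ as before but with
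\[
h_v=a-\mathbf 1_{\{N_v=\emptyset\}},\qquad a=\PP(N_v=\emptyset)=(1-p)^4>0 .
\]
Again $\EE h_v=0$ and $|h_v|\le1$. The proof of Lemma~\ref{lem:boundary} applies with $K=\log(1+\lambda)$. So does that of Lemma~\ref{lem:stable}, with $4(\ell+1)^2$ in place of $4\ell^2$, since $g_v$ is determined by the sets $N_u$ for even $u\in v+\Lambda_{\ell+1}$.

It remains to bound the terms of~\eqref{eq:russo}. For $v\in\Lambda_j\cap e$, write $q^\tau=q^\tau_{\Lambda_j,v}$. By~\eqref{eq:site},
\[
F_j=\log\frac{Z^e_{\Lambda_j,v}}{Z^o_{\Lambda_j,v}}+R,
\qquad R=\log\frac{1+\lambda q^e}{1+\lambda q^o}\ge\frac{\lambda}{1+\lambda}\,\delta_v .
\]
The first term of $F_j$ does not depend on $N_v$, and $R=0$ when $N_v=\emptyset$. Since $\rho^{(v)}$ does not depend on $N_v$ either, and $\rho^{(v)}\ge\rho_{j,s}/2$, we obtain
\[
\EE\big[\rho^{(v)}h_vF_j\big]=a\,\EE\big[\rho^{(v)}R\big]\ge\frac{a\lambda}{2(1+\lambda)}\,\EE_{j,s}\delta_v .
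\]
This is Lemma~\ref{lem:derivative} with another positive constant in place of $\sigma^2$. The argument of Section~\ref{sec:main} now gives $m=0$, and hence uniqueness.
\end{proof}

\end{document}
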